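# Adiabatic CNOT without tunneling in a network of four SQUIDs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that four inductively coupled rf SQUIDs, with fixed junctions and inductances, perform a CNOT gate when their external fluxes are carried slowly around a closed loop. The potential wells are exchanged, and each state stays at the bottom of its own well. For the full Schrödinger equation we prove that the gate, with all its phases, takes a time nearly logarithmic in the semiclassical parameter and in the inverse error. The usual adiabatic inversion takes an exponential time. Bit flips remain exponentially rare during the gate, also under white flux noise. Two SQUIDs never admit such an exchange, three suffice for NOT, and three per qubit suffice for any reversible circuit.

## I. Introduction

A flux qubit stores a bit in two potential wells. Deep wells make accidental transitions exponentially rare, but they also make it hard to change the bit on purpose.

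Adiabatic logic with Josephson circuits was proposed by Averin [1]. Corato, Silvestrini, Stodolsky and Wosiek [2] wrote down the Hamiltonian of $N$ coupled rf SQUIDs. For $N=2$ they found numerically a flux sweep that acts as CNOT on the four wells, leaving the phases aside. Time-dependent simulations followed [3]. In this gate the state tunnels between wells, and the estimated duration is $\epsilon/\omega_{\rm tunnel}^2$, where $\epsilon$ is the asymmetry of the wells. This grows exponentially with the semiclassical parameter $V_0\propto\sqrt{C/L}$. In the two-level description, even an optimal sweep needs a time of order $1/\omega_{\rm tunnel}$ [4]. Faster gates result if a tunable junction lowers the barrier [5], at the price of suspending the protection.

A CNOT that keeps bit flips exponentially rare is called bias-preserving. For driven cat qubits it is obtained by moving the wells around each other [6]. The closest work for undriven circuits is that of Leroux and Blais [7]. They rotate a double well by means of voltage-tunable junctions and a tunable coupler, and study the resulting one-qubit gate numerically. Lieu *et al.* [8] sketch a bias-preserving CNOT for tunable fluxoniums with a driven coupler. Moving a bit by modulating barriers or couplings also underlies the classical parametric quantron [9] and adiabatic gate teleportation [10]. We take the idea of exchanging wells from these works. We know of no earlier realization in the Hamiltonian of Ref. [2], where the only control is a linear tilt, and of no proof of the speed and protection of such a gate in a flux circuit.

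In this paper we prove four statements about that Hamiltonian at large $V_0$. Time is measured in units of $\sqrt{LC}$. From here on $c$ and $C$ denote positive constants independent of $V_0$ and of the error $\varepsilon$.

**(i)** There is a network of four SQUIDs in which, for any $e^{-cV_0}\le\varepsilon\le1/2$, a closed flux loop performs CNOT, phases included, with error at most $\varepsilon$ in a time
$$T\le C\,\ln(V_0/\varepsilon)\,\ln\ln(V_0/\varepsilon).\tag{1}$$

**(ii)** During this gate the probability of a bit flip is at most $Ce^{-cV_0}$, for every flux noise below a threshold that does not depend on $V_0$.

**(iii)** With one or two SQUIDs, no flux loop permutes wells that survive along it, and a slow loop of this kind needs $T\ge e^{cV_0}$ to change a bit. Three SQUIDs suffice for NOT.

**(iv)** A line of qubits with three SQUIDs each and fixed couplings performs any reversible circuit, followed by any diagonal gate, with the bounds of (i) and (ii). Here the constants depend on the circuit and the number of qubits.

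## II. Coupled-qubit Hamiltonian

We use the reduced fluxes $\phi=(\phi_1,\dots,\phi_N)$ of Ref. [2], measured from half a flux quantum. We take equal capacitances, since unequal ones change only constants. With $h=1/V_0$ and $p=-ih\nabla$, the Schrödinger equation is
$$ih\dot\psi=\left[\tfrac12p^2+U_b\right]\psi,\qquad U_b(\phi)=\tfrac12\phi\cdot M\phi+\sum_j\beta_j\cos\phi_j-b\cdot\phi .\tag{2}$$
The positive definite matrix $M$ is the dimensionless inverse inductance matrix. The only control is $b=M\phi^{\rm ext}$.

A *well* is a local minimum of $U_b$ with positive definite Hessian. It *persists* along a path of $b$ if it can be followed continuously as a well. By the implicit function theorem this continuation is unique, so distinct persistent wells never meet. If a closed path maps a finite set of persistent wells onto itself, it defines a permutation of them. Small changes of the path, of $M$ or of the $\beta_j$ do not alter this permutation.

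We shall use the following *separation of scales*. Suppose a smooth potential has the form $F(x)+\lambda G(x,y)+O(\lambda^2)$. Let $x_0$ be a well of $F$ and $y_0$ a well of $G(x_0,\cdot)$. Then for small $\lambda>0$ there is a unique critical point near $(x_0,y_0)$, and it is a well. To see this, divide the stationarity equation for $y$ by $\lambda$. At $\lambda=0$ the Jacobian is block triangular and invertible, so the implicit function theorem applies. After its $y$ rows and columns are divided by $\sqrt\lambda$, the Hessian tends to a positive block diagonal matrix. The argument is uniform along compact paths, and it is unchanged if $F$ is a sum of terms of different orders in separate variables.

### A. Two variables

Let $N=2$ and $M_{12}\neq0$. The first stationarity equation,
$$M_{12}\phi_2=b_1+\beta_1\sin\phi_1-M_{11}\phi_1,$$
determines $\phi_2$ from $\phi_1$. Distinct wells therefore have distinct $\phi_1$, and their order in $\phi_1$ cannot change along a path. An order-preserving permutation of a finite set is the identity.

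For $N=1$ the order is evidently preserved. For $M_{12}=0$ it is preserved in each coordinate separately, ties included, and the permutation is again the identity.

Thus *no flux loop permutes persistent wells of one or two SQUIDs*. This remains true if the $\beta_j$ are varied along the loop.

### B. Three variables

Take three identical SQUIDs with $M_{jk}=\delta_{jk}+\kappa$, for any fixed $\kappa>0$. The mutual inductances are then negative, as for coplanar loops placed in a triangle. We choose $\beta_j=\beta=1+\rho^2/8$, where $\rho$ is small but fixed, and write
$$\phi_j=\rho R\cos\left(\theta-\tfrac{2\pi}{3}(j-1)\right)+\rho^3w .$$
The quantities $w$, $R\cos\theta$ and $R\sin\theta$ are linear in $\phi$. The potential can therefore be written as
$$U_\triangle=\sum_j\left(\tfrac12\phi_j^2+\beta\cos\phi_j\right)+\rho^6\left\{\tfrac92\kappa(w-Y)^2+J\left[-72\kappa\sigma(w-Y)+uR\cos\theta+vR\sin\theta\right]\right\},\tag{3}$$
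where $J=1/7680+1/(2304\kappa)$ and $(\sigma,u,v)$ are linear coordinates for the three external fluxes. For an isolated triangle $Y=0$. Later $Y$ will be an affine function of the fluxes in other SQUIDs. The quadratic part of the potential is then still the identity plus a nonnegative form, as Eq. (2) permits.

The sums over $j$ of the second, third, fourth and sixth powers of $\cos(\theta-\frac{2\pi}3(j-1))$ are
$$\tfrac32,\qquad\tfrac34\cos3\theta,\qquad\tfrac98,\qquad\tfrac{15}{16}+\tfrac3{32}\cos6\theta .$$
Up to a constant, the first sum in Eq. (3) is therefore
$$\tfrac3{64}\rho^4(R^2-1)^2+\rho^6\left[\tfrac3{512}R^4-\tfrac1{768}R^6+\tfrac18wR^3\cos3\theta-\tfrac1{7680}R^6\cos6\theta\right]+O(\rho^8).$$
The leading term is a circular valley at $R=1$. We set $R=1$ and minimize the terms of order $\rho^6$ over $w$, in which they are quadratic. Up to a constant, the result is $\rho^6J$ times
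$$g(\theta)+\frac{Y}{8J}\cos3\theta,\qquad g(\theta)=-\cos6\theta+\sigma\cos3\theta+u\cos\theta+v\sin\theta .\tag{4}$$
By separation of scales, it is enough to exchange two wells of $g$.

We prescribe $\sigma$ and two positions $m\pm\gamma$, with $0<\gamma<\pi/2$, and choose $u,v$ to make both positions stationary. With $\tau=\theta-m$, this amounts to the following replacements in the harmonics $k=3,6$:
$$\cos k\tau\to\cos k\tau-k\frac{\sin k\gamma}{\sin\gamma}\cos\tau,\qquad\sin k\tau\to\sin k\tau-k\frac{\cos k\gamma}{\cos\gamma}\sin\tau .$$
The curvatures at the two points are
$$g''(m\pm\gamma)=\sigma A_3\cos3m-A_6\cos6m\pm(B_6\sin6m-\sigma B_3\sin3m),\tag{5}$$
where
$$A_k=-k^2\cos k\gamma+k\sin k\gamma\cot\gamma,\qquad B_k=-k^2\sin k\gamma+k\cos k\gamma\tan\gamma .$$
In particular $A_3=12\sin\gamma\sin2\gamma$ and $B_3=-12\cos\gamma\sin2\gamma$.

Put $\gamma_0=5\pi/12$ and $\sigma_0=12/\cos\gamma_0>46$. The idle point is $(\sigma,u,v)=(\sigma_0,0,0)$. There the wells $\theta=-\pi/3$ and $\theta=\pi/3$ represent $|0\rangle$ and $|1\rangle$, and a third well at $\theta=\pi$ is empty. The loop has four steps.

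*Step 1.* Keep $m=0$ and $\sigma=\sigma_0$, and increase $\gamma$ from $\pi/3$ to $\gamma_0$. Here $A_3>5$ and $|A_6|\le42$, so both curvatures are positive.

*Step 2.* Keep $\gamma=\gamma_0$, and increase $m$ from $0$ to $\pi/2$ with $\sigma=\sigma_0\cos3m$. Now $A_3=6\sin\gamma_0$, $B_3=-6\cos\gamma_0$, $A_6=6\cot\gamma_0$ and $B_6=-36$. The last term of Eq. (5) vanishes, and for every $m$
$$g''(m\pm\gamma_0)=6\cot\gamma_0+(72\tan\gamma_0-12\cot\gamma_0)\cos^23m>0 .\tag{6}$$

*Step 3.* Keep $m=\pi/2$ and $\sigma=0$, and increase $\gamma$ to $\pi/2$. Only cosines of $\tau$ occur, so $u$ and $v$ stay continuous, and they end at zero. Both curvatures equal $A_6$. For $5\pi/2\le6\gamma\le3\pi$ the two terms of $A_6$ are nonnegative and never vanish together. The wells that started at $-\pi/3$ and $\pi/3$ are now at $0$ and $\pi$.

*Step 4.* Retrace Steps 3, 2, 1 with the sign of $v$ reversed, which reflects the potential under $\theta\to-\theta$. The well at $0$ goes to $\pi/3$, and the well at $\pi$ goes to $-\pi/3$.

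The fluxes are back at the idle point and the two wells have been exchanged. Three is therefore the least number of SQUIDs with which NOT can be done in this way.

## III. CNOT by adiabatic exchange

### A. Stationary problem

Suppose that the same loop is run with $\sigma$ increased by a constant $\Delta$. If $\Delta$ is large, $g/\Delta$ is close to $\cos3\theta$, with two derivatives, along the whole loop. The three wells stay near $\pm\pi/3$ and $\pi$, and each returns to itself. We fix $\Delta$ so that every shift of at least $\Delta$ blocks the exchange in this way.

As in Ref. [2], the control bit supplies the extra bias. We add a fourth SQUID with flux $z$ and potential $z^2/2+(\pi/2)\cos z$. Its wells $z=-\pi/2$ and $z=\pi/2$ represent $|0\rangle$ and $|1\rangle$. We couple it by setting
$$Y=8J\Delta\left(\tfrac12-z/\pi\right)$$
in Eq. (3). By Eq. (4), $\sigma$ is unshifted when the control is $|1\rangle$ and is shifted by $\Delta$ when it is $|0\rangle$. Separation of scales shows that, for small $\rho$, all four wells persist and the loop acts on them as
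$$00\to00,\qquad01\to01,\qquad10\to11,\qquad11\to10 .\tag{7}$$

For a register in which every bit can be a target, we take a line of triangles and set
$$Y_k=\tfrac83J\Delta\sum_{l=k\pm1}(1-2R_l\cos\theta_l).$$
After constant shifts of the $u_k$, the reduced potential is
$$\sum_kg_k(\theta_k)+\frac\Delta3\sum_k\sum_{l=k\pm1}(1-2\cos\theta_l)(1+\cos3\theta_k).\tag{8}$$
Let $u_k=v_k=0$ and $\sigma_k\ge\sigma_0$. Every configuration with angles in $\{\pm\pi/3,\pi\}$ is then a well of Eq. (8). Indeed the gradient vanishes there, and the Hessian is diagonal with entries at least $36+9\sigma_k$.

To operate on triangle $k$, we first raise all the other $\sigma_l$ to a large common value, and we lower them again afterwards. By separation of scales this pins the other angles. Triangle $k$ then sees $g_k$, with $\sigma_k$ shifted by $\Delta$ for each neighbor at $\theta=\pi$. If all neighbors are at $\pm\pi/3$, the loop is an unconditional NOT.

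To make a neighbor act as a control, we apply to it Step 1, then Step 2 with $m$ running from $0$ to $-2\pi/3$, and then Step 1 backwards at $m=-2\pi/3$. Equations (5) and (6) allow this. Its $|0\rangle$ is now at $\pi$ and its $|1\rangle$ at $-\pi/3$. Running the loop on triangle $k$ and then undoing the preparation gives CNOT. Preparing both neighbors gives the Toffoli gate.

Three CNOTs swap adjacent bits, so every reversible circuit is obtained. Only finitely many elementary paths are used, and one choice of $\rho$ serves for all of them.

### B. Confinement to a moving well

We turn to the time-dependent problem, for any network of the form (2). Let $\mathcal X$ be a compact neighborhood of the positions visited by the wells, on which the Hessian of the potential is positive definite. For $X\in\mathcal X$ put
$$W_X(y)=U_0(X+y)-U_0(X)-y\cdot\nabla U_0(X).$$
Choose $r$ so small that $W_X\ge c|y|^2$ for $|y|\le2r$, and that distinct logical wells stay more than $2r$ apart. We fill the other wells by adding a smooth function $B(y)\ge0$ which vanishes for $|y|\le r$ and equals a large constant for $|y|\ge2r$. Then
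$$K_X=\tfrac12p^2+W_X+B,\qquad W_X+B\ge c|y|^2,\qquad|\partial_XW_X|\le C|y|^2 .\tag{9}$$
Expanding $\|K_X\psi\|^2$, and using that the potential is nonnegative with bounded second derivatives, gives
$$\|p^2\psi\|+\||y|^2\psi\|\le C\|(K_X+h)\psi\|.\tag{10}$$

We use two standard facts about a single nondegenerate well [11]. Both hold uniformly on $\mathcal X$ for small $h$.

- *Harmonic approximation.* The ground energy of $K_X$ is $O(h)$, and the gap above it is at least $ch$.
- *Agmon estimate.* For some $E_1,c_1>0$, the spectral projector $P$ of $K_X$ on $[0,E_1]$ satisfies $\|1_{|y|\ge r}P\|\le Ce^{-c_1/h}$.

Let $\Omega_X$ be the positive normalized ground state of $K_X$. The *logical state* of a well at $q$ is $\Omega_q(\phi-q)$. By the Agmon estimate, the logical states are orthonormal and solve the stationary Schrödinger equation up to errors $O(e^{-c/h})$. The error of a gate is measured in operator norm on their span, up to a global phase.

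We include flux noise by replacing $b$ with $b+\dot\Xi$, where $\Xi(0)=0$. Let $X(t)$ be a $C^2$ curve in $\mathcal X$, and substitute
$$\psi=e^{i[(\dot X+\Xi)\cdot y+S(t)]/h}\varphi(y,t),\qquad y=\phi-X .$$
For a suitable real $S(t)$, Eq. (2) becomes
$$ih\dot\varphi=(K_X-B+\Lambda)\varphi,\qquad\Lambda=F\cdot y+\Xi\cdot p,\qquad F=\ddot X+\nabla U_0(X)-b .\tag{11}$$
Let $\tilde\varphi$ solve the same equation without the term $-B$, and let both solutions start from $\Omega_{X(0)}$.

*For every $\ell$ there is a $\nu>0$ with the following property. If the curve $X$ has length at most $\ell$ and $\int_0^T(|F|+|\Xi|)\,dt\le\nu$, then for small $h$ and all $t\le T$*
$$\|1_{|y|\ge r}\tilde\varphi\|+\|\varphi-\tilde\varphi\|\le C(1+T)e^{-c/h}.\tag{12}$$

The proof uses an exponential weight in the local energy, in the spirit of Martinez [12].

*The weight.* Write $K=K_{X(t)}$ and $A=e^{-\lambda}K$, with $\lambda=C_0\int_0^t|\dot X|$. By Eq. (9) we can choose $C_0$ so that $\dot A\le0$. Put $\delta=E_1e^{-C_0\ell}$. Take a smooth function $\Phi$ equal to $1$ below $\delta/2$ and to $0$ above $\delta$, with $\Phi'=-\Psi^2$ and $\Psi$ smooth.

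The operator $G=\Phi(A)$ satisfies $0\le G\le1$ and $G=GP$. Its range is spanned by finitely many Schwartz functions, so its commutators below are bounded operators.

Since $A\ge0$, we may cut $\Phi$ off on the negative axis. The Helffer–Sjöstrand formula [11] then gives $G=\int\mathcal R\,d\mu(\zeta)$ with $\mathcal R=(A-\zeta)^{-1}$. Here $\mu$ has a compactly supported density that vanishes to infinite order on the real axis. Setting $\mathcal T(O)=-\int\mathcal RO\mathcal R\,d\mu$, we have
$$[G,O]=\mathcal T([A,O]),\qquad\dot G=\mathcal T(\dot A),\qquad\|\mathcal T(O)\|\le C\|O(K+1)^{-1}\|.\tag{13}$$

*Conjugation by the weight.* Define $O_\alpha=e^{-\alpha G/h}Oe^{\alpha G/h}$. This operation preserves products, fixes functions of $K$, and commutes with $\mathcal T$. Call $y_j$, $p_j$ and $e^{\pm iy_j}$ the basic operators. Their commutators with $K$ are
$$[K,y_j]=-ihp_j,\qquad[K,e^{\pm iy_j}]=he^{\pm iy_j}(\pm p_j+h/2),\qquad[K,p_j]=ih(\partial_jW_X+\partial_jB).\tag{14}$$
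Each of $\partial_jW_X$, $\dot K$ and $\Lambda$ is a linear combination of $1$ and basic operators.

The only term of another kind is $\partial_jB$. In an eigenbasis of $A$, the map $\mathcal T$ multiplies matrix elements by divided differences of $\Phi$. Hence $(1-P)\mathcal T(O)(1-P)=0$, and the Agmon estimate gives
$$\|\mathcal T(\partial_jB)_\alpha\|\le Ce^{\alpha/h}\|(\partial_jB)P\|\le C\qquad(0\le\alpha\le c_1).$$

Let $Z(\alpha)$ be the largest of the numbers
$$1,\qquad\|(e^{\pm iy_j})_\alpha\|,\qquad\|(y_j)_\alpha(K+1)^{-1}\|,\qquad\|(p_j)_\alpha(K+1)^{-1}\| .$$
Since $\partial_\alpha O_\alpha=-h^{-1}[G,O]_\alpha$, Eqs. (13) and (14) give $\|\partial_\alpha O_\alpha\|\le CZ(\alpha)^2$ for every basic $O$. Thus $Z(\alpha)\le C+C\int_0^\alpha Z^2$, and $Z$ is bounded on an interval $[0,\alpha_0]$ independent of $h$. On that interval
$$\|O_\alpha-O\|\le C\alpha\qquad\text{for every basic }O.\tag{15}$$
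It follows that
$$\|\Lambda_\alpha-\Lambda\|\le C\alpha(|F|+|\Xi|),\qquad\|(\dot G)_\alpha-\dot G\|\le C\alpha|\dot X| .$$

*The sign of $\dot G$.* Equation (14) gives $\|[A,\dot A](K+1)^{-1}\|\le Ch|\dot X|$. We insert
$$\mathcal R\dot A\mathcal R=\mathcal R^2\dot A+\mathcal R^2[A,\dot A]\mathcal R$$
into $\dot G=\mathcal T(\dot A)$, and then use Eq. (13) with $\Psi$ in place of $\Phi$. In operator norm,
$$\dot G=-\Psi(A)^2\dot A+O(h|\dot X|)=-\Psi(A)\dot A\Psi(A)+O(h|\dot X|).$$
Since $\dot A\le0$, we conclude that $\dot G\ge-Ch|\dot X|$.

*The weighted state.* The vector $\xi=e^{-\alpha G/h}\tilde\varphi$ obeys
$$h\dot\xi=-\int_0^\alpha(\dot G)_{\alpha'}\,d\alpha'\,\xi-i(K+\Lambda_\alpha)\xi .$$
The operator $K+\Lambda$ is symmetric, so the preceding bounds give
$$\frac d{dt}\ln\|\xi\|\le\frac{C\alpha}h\left[(h+\alpha)|\dot X|+|F|+|\Xi|\right].$$
Choose $\alpha$, $\nu$ and $h$ so small that $C[(h+\alpha)\ell+\nu]\le1/2$. The ground energy lies below $\delta/2$, so $\|\xi(0)\|=e^{-\alpha/h}$. Hence
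$$\|(1-P)\tilde\varphi\|\le\|\xi\|\le e^{-\alpha/(2h)} .$$
Together with the Agmon estimate, this bounds the first term of Eq. (12). By Duhamel's formula the second term is at most $h^{-1}\int\|B\tilde\varphi\|\,dt$. This proves Eq. (12).

As a first application, let $X$ be the position of a persistent well, so that $F=\ddot X$. For a smooth sweep of fixed shape that starts at rest, $\int|F|\,dt=O(1/T)$. Once $T$ exceeds a constant, the state follows its well unless $T\ge e^{cV_0}$. With Sec. II, this proves (iii).

### C. Adiabatic time

We now set $\Xi=0$ and show that the state also stays in the ground level of its well. Persistence is an open condition, so we may replace the loop by a fixed polygon and treat one edge at a time. Along an edge from $b_0$ to $b_1$ the well is at $Q(b)$, where $Q$ is a local inverse of $\nabla U_0$. It is analytic in a complex neighborhood of the edge.

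*The schedule.* Fix an integer $n\ge2$. Convolve $3n+3$ normalized box functions whose widths are proportional to $1,\frac12,\frac13,\dots$ and add up to $1$, and integrate the result [13]. This gives a monotone function $\chi\in C^{3n+2}(\mathbb R)$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$, with
$$|\chi^{(j)}|\le j!\,(C\ln n)^j\qquad(j\le3n+2).$$
We sweep $b=b_0+\chi(s)(b_1-b_0)$ with $s=t/T$. Primes denote $d/ds$. Put $\eta=c/\ln n$ and $\Gamma=(3n+2)/\eta$, and define
$$\|f\|_k=\sup_s\sum_{j=0}^{3n+2-k}\frac{\eta^j}{j!}|f^{(j)}(s)| .$$
These norms are submultiplicative, and $\|f'\|_{k+1}\le\Gamma\|f\|_k$.

They also behave well under composition. Suppose a function is analytic and bounded on a fixed complex neighborhood of the range of $f$, and the terms $j\ge1$ of $\|f\|_k$ have a sufficiently small sum. Then Cauchy's estimates bound the norm of the composition by a constant. The smallness condition is arranged by decreasing $\eta$ by a constant factor.

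Throughout we take $T\ge C_1\Gamma$, with $C_1$ large.

*The classical motion.* We remove the inertial force by iterating
$$X_{-1}=0,\qquad X_{k+1}=Q(b-T^{-2}X_k'').$$
Induction, with the mean value formula for $Q$, gives
$$\|X_k\|_{2k}\le C,\qquad\|X_k-X_{k-1}\|_{2k}\le C(C\Gamma/T)^{2k}.$$
Take $X=X_n$ in Eq. (11). Then $F=T^{-2}(X_n-X_{n-1})''$, so
$$\int_0^T|F|\,dt\le C\Gamma(C\Gamma/T)^{2n}\le Ce^{-n}.\tag{16}$$
The length of $X$ is at most $C\int|b'|\,ds+CT^{-2}\eta^{-3}\le C$. At both ends of the edge, $X=Q(b)$ and the derivatives of $X$ vanish. For large $n$, Eq. (12) therefore applies, and it remains to study $\tilde\varphi$.

*The quantum motion.* Let $e$ be the ground energy of $K_X/h$, and let $\mathcal S$ be the reduced resolvent at $e$. By Eqs. (9) and (10), a change $\delta X$ perturbs $K_X/h$ with relative bound $C|\delta X|$, uniformly in $h$. This holds also for small complex $\delta X$. The gap of $K_X/h$ is at least $c$.

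Analytic perturbation theory [14] shows that $\Omega_X$ and $\mathcal S$ are analytic and bounded in a neighborhood of $\mathcal X$ independent of $h$. The bounds hold with the graph norm of $K_X/h$ on the target space. Along $X(s)$ we thus have
$$\|\Omega\|_{2n}+\|\mathcal S\|_{2n}+\eta\|\Omega'\|_{2n+1}+\int_0^1|\Omega'|\,ds\le C .$$
The bound on the third term follows from that on the first with $2\eta$ in place of $\eta$.

We use the standard superadiabatic recursion [15]
$$f_0=\Omega,\qquad f_{j+1}=\mathcal Sf_j'+\Omega\int_0^s\langle\Omega',\mathcal Sf_j'\rangle\,ds .$$
It gives $\langle\Omega,f_j'\rangle=0$ and $(K_X/h-e)f_{j+1}=f_j'$. The bounds above give $\|f_j\|_{2n+j}\le C(C\Gamma)^j$ for $j\le n$. The function
$$e^{-iT\int_0^se\,ds}\sum_{j=0}^n(i/T)^jf_j\tag{17}$$
therefore solves $i\dot\varphi=(K_X/h)\varphi$ up to a residual of norm $T^{-n-1}|f_n'|$. The time integral of this residual is at most $C\Gamma(C\Gamma/T)^n\le Ce^{-n}$. By Eqs. (10) and (16), the remaining term $F\cdot y/h$ contributes at most $Ce^{-n}/h$.

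All $f_j'$ vanish at the ends of the edge. Expression (17) thus starts as $\Omega$ and ends as a multiple of $\Omega$. By unitarity, the multiple has modulus one to within the error. Each logical state is therefore carried into a phase times the logical state of the transported well, with error at most
$$CV_0e^{-n}+C(1+T)e^{-cV_0}.\tag{18}$$
Taking $n=\ln(V_0/\varepsilon)+O(1)$ and $T=C_1\Gamma$ on each edge gives Eq. (1).

### D. Phases

We set the phases by pausing at vertices of the polygon, which does not affect the evolution along the edges. During a pause of length $\tau$, the state that began in well $a$ acquires the phase $-\tau(E_a+O(h))/h$. Here $E_a$ is the value of the potential in the well it occupies.

Suppose that the vectors $(E_a)_a$ of certain pauses, together with $(1,\dots,1)$, form a basis. For small $h$ the corrected vectors still form a basis, with bounded inverse. Pauses of length at most $Ch$ then produce every combination of relative phases modulo $2\pi$.

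To find such pauses, note that $\nabla_bE_a=-q_a$, where $q_a$ is the position of the well. We pause at the idle point and after short excursions along each $b_j$. The span then contains vectors arbitrarily close to $(q_{a,j})_a$ for each $j$.

Let $a_1,a_2$ be the initial control and target bits of the four-SQUID network. As $\rho\to0$, the coordinates $z$ and $(\phi_2-\phi_3)/\rho$ of the wells tend to nonzero multiples of $(-1)^{a_1}$ and $(-1)^{a_2}$. Repeating the excursions after the loop (7) supplies $(-1)^{a_1+a_2}$. With the constant vector these form a basis, and they continue to do so for small $\rho$. This completes the proof of (i).

In the register, the excursions supply $(-1)^{a_k}$ for each bit. Inserting them between a CNOT circuit and its inverse supplies every product of these signs. These products span all functions of the bits, which proves the gate statement in (iv).

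## IV. Implementation

### A. Dissipation

As in Ref. [3], we model the environment by a random flux. By Eqs. (12) and (16), every realization with
$$\int_0^T|\Xi(t)|\,dt\le\nu/2\tag{19}$$
leaves each logical state within distance $r$ of its correct well, except with probability $Ce^{-cV_0}$. This is the precise form of (ii), and it applies equally to the register. No derivative of $\Xi$ enters the estimates, so they extend to continuous $\Xi$ and place no condition on the bandwidth of the noise.

For white noise, take $\langle\dot\Xi_j(t)\dot\Xi_k(t')\rangle=h^2D\,\delta_{jk}\,\delta(t-t')$. Two wells at distance $d$ then dephase at the rate $Dd^2/2$. The maximal inequality for Brownian motion bounds the probability that Eq. (19) fails, and we obtain
$$p_{\rm flip}\le Ce^{-cV_0}+2N\exp\left(-\frac{\nu^2V_0^2}{8NDT^3}\right).\tag{20}$$
Bit flips are therefore exponentially rare as long as $DT^3\le V_0$. By contrast, the inversion probability of the tunneling gate falls to one half once $DT\gg1$ [2]. Phase errors are not suppressed and must be left to an error-correcting code, as for cat qubits [6].

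### B. System design

The permutation (7) is insensitive to small errors of fabrication or timing, while the pauses must be calibrated for each device. The four-SQUID network economizes on junctions at the cost of low barriers, of order $\rho^6$ along the valley. We have not evaluated the constants, and we make no claim at the value $V_0\approx16$ used in Ref. [2].

High barriers can be had with more junctions. The following is a controlled version of the square path of Leroux and Blais [7]. Consider
$$\mathcal V=\tfrac12(x_1^2+x_2^2+z^2)+\tfrac\pi2\cos z+J_1\cos x_1+J_2\cos x_2-(J_3\sin z+J_4)\sin x_1\sin x_2 .$$
The adjustable terms expand into eight cosines of linear forms, with constant phase offsets. Each is produced by two fixed junctions with opposite flux shifts. Thus $\mathcal V$ is the limit of Eq. (2) with seventeen junctions when all but three modes of $M$ are made stiff. Its wells persist at large finite stiffness by separation of scales.

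Take $(J_1,J_2,J_3,J_4)=(\pi/2,\,s\sin s,\,s\cos s,\,0)$ with $0\le s\le\pi/2$. The inequality $t-\sin t\le t^2/\pi$ for $t\ge0$ implies
$$\tfrac12x^2+s\sin(s-x)\ge\tfrac12s^2 .$$
The coupling is linear in $\sin z\sin x_1\in[-1,1]$. It follows that the four points
$$z=\pm\pi/2,\qquad x_1=\pm\pi/2,\qquad x_2=s\,\mathrm{sgn}(zx_1)$$
are global minima. The Hessian there is diagonal with entries at least $1$. On the planes $z=0$ and $x_1=0$, which separate these points, $\mathcal V$ exceeds its minimum by at least $\pi/2-\pi^2/8$. This is the full barrier of the idle qubit.

We raise $s$ to $\pi/2$, and then lower it with the indices $1$ and $2$ interchanged. This stores $\mathrm{sgn}(zx_1)$ in $x_2$ and resets $x_1$ to zero. The reverse sequence, with $J_4$ in place of $J_3$, moves the result back to $x_1$. The loop permutes the wells of $\mathcal V$ as CNOT without ever lowering the barrier between them.

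To conclude, an adiabatic CNOT in a network of rf SQUIDs does not need tunneling. With four SQUIDs and flux control alone, the exponential gate time becomes the nearly logarithmic time (1), the phases are fixed, and the protection against bit flips holds throughout. The count of three SQUIDs for NOT is optimal. Whether three can also suffice for CNOT remains open.
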